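\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,float,geometry}
\usepackage[authoryear,round]{natbib}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\tth}{\widetilde{\theta}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\onu}{\overline{\nu}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sequential estimation with equilibrium constraints:\\ convergence of any order at the minimal Jacobian-free cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{fukasawa} showed that, in correctly specified models, one iteration of a sequential algorithm with the Zero Jacobian Property reduces an error $e$ to $O_p(N^{-1/2}e+e^2)$. In a given sample this rate is linear. For any $m\ge2$ and sufficiently smooth constraints, this paper gives a Jacobian-free algorithm that reduces $e$ to $C(\nu+e)e^m$, whether or not the model is correctly specified. Here $\nu$ is the norm of the gradient of the objective in the equilibrium variables at the solution, which is $O_p(N^{-1/2})$ under correct specification.

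The paper then determines the minimal cost of Jacobian-free estimation. With $p$ parameters and a constraint given by a contraction of modulus $\beta$, accuracy $\epsilon$ can be reached with
\[
\frac{\log(1/\epsilon)+p\max\{0,\log(\nu/\epsilon)\}}{\log(1/\beta)}+O\bigl(\log\log(1/\epsilon)\bigr)
\]
values and directional derivatives of the constraint. In the worst case no algorithm, randomized or not, can improve on this count beyond the remainder term. Thus, to first order, an efficient estimator costs as much as solving the model once, for any fixed $p$. Under misspecification the cost is $p+1$ times as large.

\medskip
\noindent\textbf{Keywords:} Sequential estimation; Jacobian-free methods; Convergence rate; Misspecification; Lower bounds
\end{abstract}

\section{Introduction}

Many estimators in economics, including those for dynamic discrete choice \citep{rust} and for differentiated-product demand \citep{blp}, are defined by a problem of the form
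\begin{equation}\label{eq:problem}
\min_{\theta\in\R^p,\;Y\in\R^{n_Y}}Q(\theta,Y)\qquad\text{s.t.}\qquad G(Y;\theta)=0 .
\end{equation}
The vector $\theta$ collects a few structural parameters, and $Y$ collects a possibly very large number of equilibrium variables. The Nested Fixed Point (NFXP) algorithm solves the constraint at every trial value of $\theta$. Sequential algorithms avoid this by minimizing $Q(\theta,\Upsilon(\theta))$, where the mapping $\Upsilon$ approximates the equilibrium and is revised between iterations.

\citet{fukasawa} developed a general theory for mappings with the Zero Jacobian Property (ZJP). Let $\hg=(\hth,\hY)$ solve (\ref{eq:problem}), let $e_k=\|\gamma_k-\hg\|$ be the error of the $k$-th iterate, and let
\[
\nu\equiv\|\nabla_YQ(\hg)\| .
\]
Propositions 5--7 of that paper give $e_{k+1}=O(\nu e_k+e_k^2)$ and its statistical consequences. These rest on the fact that $\nu=O_p(N^{-1/2})$ for correctly specified Maximum Likelihood Estimation (MLE) and Generalized Method of Moments (GMM) with $N$ observations. The same paper introduced the Sequential Linearly Constrained (SLC) algorithm. Each SLC iteration solves $p+1$ linear systems, and it can do so from Jacobian--vector products alone.

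This theory has three limitations. For a fixed sample the convergence is only linear. Under misspecification $\nu$ need not be small, and the iteration can diverge (Appendix \ref{sec:example}). Finally, the theory takes the linear systems to be solved exactly, although solving them is the main expense of a Jacobian-free implementation.

This paper addresses all three. First, it replaces the linear SLC mapping by a polynomial of degree $m$ whose coefficients need only be computed to given tolerances. This yields $e_{k+1}\le C(\nu+e_k)e_k^m$ without any condition on the specification (Proposition \ref{prop:rate}). No Jacobian matrix, vector--Jacobian product or Lagrange multiplier is used.

Second, the higher order adds nothing to the leading term of the cost. Suppose the linear solver converges at rate $\beta$, so that reducing one residual by the factor $t$ takes about
\[
\ell(t)\equiv\frac{\max\{0,\log(1/t)\}}{\log(1/\beta)}
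\]
products. With suitable tolerances, the \emph{whole run} to accuracy $\epsilon$ costs $\ell(\epsilon)+p\,\ell(\epsilon/\nu)$ up to lower-order terms (Proposition \ref{prop:cost}). To first order, this is at most the cost of a \emph{single} SLC iteration whose systems are solved to accuracy $\epsilon$.

Third, this count is optimal, including its constants, among all algorithms that use values and directional derivatives of $G$ (Proposition \ref{prop:lower}). The quantity $\nu$, which bounds the linear rate in the ZJP theory, therefore determines the intrinsic cost of the problem. Table \ref{tab:comparison} summarizes the results.

\begin{table}[H]
\caption{Comparison of results}\label{tab:comparison}
\centering\footnotesize
\begin{tabular}{lcc}
\hline
 & \citet{fukasawa} & This paper ($m\ge2$)\\
\hline
One iteration, correct specification & $N^{-1/2}e+e^2$ & $N^{-1/2}e^m+e^{m+1}$\\
One iteration, misspecification & may diverge & $e^m$\\
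Initial error for one-step efficiency & $o_p(N^{-1/4})$ & $o_p(N^{-1/(2m+2)})$\\
$k$ iterations from a $\sqrt N$-consistent start & $N^{-(k+1)/2}$ & $N^{-(1+m+\cdots+m^k)/2}$\\
Calls to $G$ for accuracy $\epsilon$ & $(p+1)\ell(\epsilon)$ per iteration & $\ell(\epsilon)+p\,\ell(\epsilon/\nu)$ in total\\
\hline
\end{tabular}

\smallskip
\raggedright Notes. The first four rows assume exact linear solves. The last row shows leading terms, for SLC with every system solved to accuracy $\epsilon$ and for the truncated algorithm of Section \ref{sec:cost}.
\end{table}

Section \ref{sec:literature} discusses earlier work. Section \ref{sec:algorithm} states the results that hold for a fixed sample, and Section \ref{sec:statistics} applies them to estimation. Section \ref{sec:conclusions} concludes. Appendix \ref{sec:further} contains two complements, and Appendix \ref{sec:proof} contains all proofs.

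\section{Literature}\label{sec:literature}

The ZJP was identified by \citet{am} for single-agent dynamic models. \citet{ks} derived the rate $N^{-1/2}e+e^2$ in that setting, \citet{db} obtained it for dynamic games, and \citet{fukasawa} extended it to general ZJP mappings and to GMM. The passage from such recursions to the efficiency of $k$-step estimators goes back at least to \citet{robinson}.

Quadratic convergence has been obtained before by other means. \citet{ks} proposed a quadratically convergent modification of the nested pseudo-likelihood algorithm for single-agent models. Sequential quadratic programming and Newton's method on the NFXP objective also converge quadratically \citep{nw}. The former uses multipliers, and the latter solves for the equilibrium and its derivatives at every iterate. Raising the order by a Taylor model is likewise a classical idea. The addition here is a bound that separates the effect of each tolerance, from which the exact cost follows.

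The role of inner tolerances has been studied by \citet{des} for Newton's method and by \citet{dfs} for NFXP. \citet{cks} truncate the inner solver of a sequential estimator and prove local convergence and a bound on the number of iterations. \citet{ijc} interleave solution and estimation steps in a Bayesian procedure. The device of iterating derivatives alongside a fixed point is taken from \citet{gf}. The related one-shot methods aim to optimize at a bounded multiple of the cost of one solution \citep{hg}. To my knowledge, the best possible multiple has not been determined before for methods without vector--Jacobian products.

For a single linear system or fixed point, lower bounds are due to \citet{nem} and \citet{pr}, and \citet{jr} allow higher derivatives. These correspond to the term $\ell(\epsilon)$. To obtain the term $p\,\ell(\epsilon/\nu)$, one must show that work cannot be shared among $p+1$ systems with the same matrix. Lemma \ref{lem:volume} does this by a volume inequality. Random matrices and determinants were used for a related purpose, in eigenvector problems, by \citet{ser}.

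\section{Sequential algorithms with polynomial mappings}\label{sec:algorithm}

Throughout this section the sample is fixed.

\subsection{Problem setting}

We use the Euclidean norm for $\theta$, an arbitrary norm for $Y$, and $\|\gamma\|=\|\theta\|+\|Y\|$ for $\gamma=(\theta,Y)$. Derivatives carry the induced operator norms. Fix an integer $m\ge1$ and a number $L\ge1$.

\begin{assumption}\label{as:regular}
(a). On the ball $\|\gamma-\hg\|\le1/L$, $G$ is of class $C^{m+1}$ and $Q$ is of class $C^3$. Their derivatives of positive order up to these orders, and $(\nabla_YG)^{-1}$, have norm at most $L$. Moreover, $G(\hY;\hth)=0$.

(b). Let $\cY(\theta)$ be the solution of $G(Y;\theta)=0$ near $\hY$, and let $Q_{NFXP}(\theta)=Q(\theta,\cY(\theta))$. Then $\nabla Q_{NFXP}(\hth)=0$ and $\nabla^2Q_{NFXP}(\hth)\succeq L^{-1}I$.
\end{assumption}

Other equilibria may exist away from $\hg$. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $p$, $m$, $L$ and the solver constants $\kappa,\beta$ introduced below. In particular, they do not depend on $n_Y$. By the implicit function theorem, $\cY$ is defined for $\|\theta-\hth\|\le c$, and its derivatives of orders $1,\dots,m+1$ are bounded by $C$.

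A \emph{call} is the computation of one value $G(\gamma)$ or of one directional derivative $\nabla^jG(\gamma)[v_1,\dots,v_j]$. For $j=1$ this is a Jacobian--vector product. An algorithm is \emph{Jacobian-free} if it accesses $G$ only through calls. Calls are treated as exact. Evaluations of $Q$ are not counted, which reflects the applications for which SLC is designed.

\subsection{Sequential Polynomial (SP) algorithm}

Using multi-indices $\alpha$, write a polynomial mapping centered at $\vartheta$, and its residuals, as
\begin{equation}\label{eq:poly}
\Upsilon(\theta)=\sum_{|\alpha|\le m}c_\alpha\frac{(\theta-\vartheta)^\alpha}{\alpha!},
\qquad
R_\alpha\equiv\partial_\theta^\alpha\bigl[G(\Upsilon(\theta);\theta)\bigr]_{\theta=\vartheta}.
\end{equation}
We have $R_0=G(c_0;\vartheta)$. For $|\alpha|\ge1$ the chain rule gives
\begin{equation}\label{eq:triangular}
R_\alpha=Jc_\alpha+h_\alpha,\qquad J\equiv\nabla_YG(c_0;\vartheta),
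\end{equation}
where $h_\alpha$ involves only coefficients of order less than $|\alpha|$. Hence the residuals can be reduced one order at a time, by linear systems that share the matrix $J$. Computing $R_\alpha$ takes one call if $|\alpha|\le1$, and at most $C$ calls otherwise.

\begin{algorithm}[H]
\caption{SP algorithm of degree $m$}
Choose $\gamma_0=(\theta_0,Y_0)$, a radius $r>0$, and tolerances $0\le t_{0,k}\le\dots\le t_{m,k}$. Let $\Upsilon_{-1}$ be the constant mapping $Y_0$. For $k=0,1,2,\dots$:
\begin{enumerate}
\item Rewrite $\Upsilon_{k-1}$ in the form (\ref{eq:poly}) with center $\theta_k$. For $i=0,\dots,m$ in turn, adjust the coefficients with $|\alpha|=i$ so that $\|R_\alpha\|\le t_{i,k}$. Denote the resulting polynomial by $\Upsilon_k$.
\item Let $\theta_{k+1}$ minimize $Q(\theta,\Upsilon_k(\theta))$ over $\|\theta-\theta_k\|\le r$, and let $Y_{k+1}=\Upsilon_k(\theta_{k+1})$.
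\end{enumerate}
\end{algorithm}

Step 2 makes no calls, and the storage for $\Upsilon_k$ is linear in $n_Y$. The \emph{basic version} of Step 1 needs no choice of tolerances. It applies $\lceil\log_2(m+1)\rceil$ Newton steps to $c_0$, and then solves each system (\ref{eq:triangular}) exactly for $R_\alpha=0$.

\subsection{Local convergence speed}

\begin{prop}\label{prop:rate}
Under Assumption \ref{as:regular}, there is $r_0=r_0(p,m,L)>0$ such that the following statements hold for every $r\in(0,r_0]$.

(a). Let $x_k=\|\theta_k-\hth\|$. Suppose that $x_k$, $\|\Upsilon_k(\theta_k)-\hY\|$ and $t_{m,k}$ are at most $r$. If $m=1$, suppose also that $\nu\le r$. Then the minimizer in Step 2 is unique, and
\begin{equation}\label{eq:master}
e_{k+1}\le C\Bigl[t_{0,k}+(\nu+x_k)\Bigl(\sum_{i=1}^mt_{i,k}\,x_k^{i-1}+x_k^m\Bigr)\Bigr].
\end{equation}

(b). Let $m\ge2$. If $e_0\le cr$, the basic version satisfies, for all $k\ge0$,
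\begin{equation}\label{eq:order}
e_{k+1}\le C(\nu+e_k)\,e_k^m\le e_k/2 .
\end{equation}
\end{prop}

The SLC mapping is a polynomial of degree one whose residuals of orders zero and one are $O(e_k^2)$ and $O(e_k)$. For it, (\ref{eq:master}) returns the bound $O(\nu e_k+e_k^2)$ of \citet{fukasawa}. For $m\ge2$, (\ref{eq:order}) has no linear term and does not require $\nu$ to be small.

\subsection{Computational costs}\label{sec:cost}

The basic version solves about $\binom{p+m}{m}$ systems per iteration. Inequality (\ref{eq:master}) shows that most of them need little accuracy. To count calls, we describe the linear solver by its rate.

\begin{assumption}\label{as:solver}
There are $\kappa\ge1$, $\beta\in(0,1)$ and a solver with the following property. For $J=\nabla_YG(\gamma)$ with $\gamma$ in the ball of Assumption \ref{as:regular}, and for any $b$ and $n$, it uses $n$ products with $J$ to find $x$ such that $\|Jx-b\|\le\kappa\beta^n\|b\|$.
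\end{assumption}

We say that the constraint is \emph{$\beta$-contractive} if $G(Y;\theta)=Y-\Phi(Y;\theta)$ with $\|\nabla_Y\Phi\|\le\beta$ on that ball. The Neumann series then satisfies Assumption \ref{as:solver} with $\kappa=1$. The assumption also covers linearly convergent Krylov solvers in models, such as games, in which $\Phi$ is not a contraction.

Let $\onu\in[0,1]$ be any number with $\nu\le L\onu$. The choice $\onu=1$ is always admissible. Define
\[
\Lambda(\epsilon,\onu)\equiv\ell(\epsilon)+p\,\ell(\epsilon/\onu),
\]
where the second term is zero if $\onu=0$. Given a bound $\xi_0$ on the initial error, a constant $K$ and a floor $\eta$, set $\mu_k=\max\{\onu,\xi_k\}$ and
\begin{equation}\label{eq:schedule}
\begin{gathered}
t_{1,k}=\max\{\eta\xi_k/\mu_k,\ \xi_k^m\},\qquad t_{0,k}=\mu_kt_{1,k},\qquad \xi_{k+1}=Kt_{0,k},\\
t_{i,k}=\max\{\eta,\ \xi_k^{m+1-i}\}\quad(2\le i\le m).
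\end{gathered}
\end{equation}
Thus $\xi_{k+1}=K\max\{\eta\xi_k,\mu_k\xi_k^m\}$. The schedule follows (\ref{eq:order}) until one iteration gains a factor of order $\eta$, and keeps that pace afterwards.

\begin{prop}\label{prop:cost}
Let $m\ge2$ and $r=r_0$, and suppose Assumptions \ref{as:regular} and \ref{as:solver} hold. There are constants $K$ and $\xi_0>0$ such that the following statements hold whenever $e_0\le\xi_0$ and $0<\epsilon<\xi_0$.

(a). Let $0<\eta\le\xi_0$. With the tolerances (\ref{eq:schedule}), the SP algorithm can be implemented so that $e_k\le\xi_k$ for all $k$. It reaches $e_{k^*}\le\epsilon$ after
\[
k^*\le\log_m\log(1/\eta)+2\,\frac{\log(1/\epsilon)}{\log(1/\eta)}+2
\]
iterations, with a total of at most $\Lambda(\epsilon,\onu)+C\log(1/\eta)+Ck^*$ calls.

(b). If the constraint is $\beta$-contractive, the SP algorithm of degree two can be implemented so that it reaches accuracy $\epsilon$ with a total of at most $\Lambda(\epsilon,\onu)+C\log\log(1/\epsilon)$ calls.
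\end{prop}

In (a), take $\log(1/\eta)=\log(1/\epsilon)/\sqrt{\log\log(1/\epsilon)}$. As $\epsilon\to0$, a single run then uses at most
\[
(1+o(1))\log_m\log(1/\epsilon)\ \text{ iterations}\qquad\text{and}\qquad(1+o(1))\,\Lambda(\epsilon,\onu)\ \text{ calls}.
\]
So the iteration count of a method of order $m$ is retained. The saving in calls arises because moving the center of the polynomial preserves the accuracy of each coefficient up to a constant factor. The work spent on a coefficient therefore telescopes over the iterations. Part (b) has a smaller remainder, but it uses $O(\log(1/\epsilon))$ optimization steps.

\subsection{Optimality among Jacobian-free algorithms}

The next statement applies to every Jacobian-free algorithm, sequential or not. The algorithm may randomize, choose its calls adaptively, know $Q$ completely and perform unlimited computation between calls.

\begin{prop}\label{prop:lower}
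Fix $p\ge1$ and $\beta\in(0,1)$. There are $L$ and $n_0$, depending only on $p$ and $\beta$, with the following property. Let $n\ge n_0$ and $\onu\in[0,1]$, and let $\tth$ be the output of a Jacobian-free algorithm that makes at most $n$ calls. Then there is a problem (\ref{eq:problem}) such that

(i). $G$ is affine and $\beta$-contractive in the Euclidean norm, and $n_Y=n^5+p+1$;

(ii). Assumption \ref{as:regular} holds for every $m$, $\nu\le2\onu$, and $\|\hg\|\le L/n$;

(iii). with probability at least $1/2$,
\begin{equation}\label{eq:lower}
\|\tth-\hth\|\ge n^{-6}\max\Bigl\{\beta^n,\ (\onu^{\,p}\beta^n)^{1/(p+1)}\Bigr\}.
\end{equation}
\end{prop}

For large $n$, these problems satisfy the hypotheses of Proposition \ref{prop:cost}(b) with $\gamma_0=0$. If the right side of (\ref{eq:lower}) is at most $\epsilon$, taking logarithms gives $n\ge\Lambda(\epsilon,\onu)-C\log n$. Since $\Lambda(\epsilon,\onu)\le(p+1)\ell(\epsilon)$, the two propositions show that the worst-case number of calls needed for accuracy $\epsilon$ is
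\[
\ell(\epsilon)+p\,\ell(\epsilon/\onu)\pm O\bigl(\log\log(1/\epsilon)\bigr),
\]
uniformly in $\onu\in[0,1]$.

\section{Sequential algorithm for structural estimation}\label{sec:statistics}

Let $Q$, and possibly $G$, depend on a sample of size $N$. Let $\gamma^*=(\theta^*,Y^*)$ be the true value or, under misspecification, the pseudo-true value. The model and the dimension $n_Y$ may vary with $N$, while $p$ is fixed.

\begin{assumption}\label{as:stat}
For fixed $m\ge2$ and $L$, Assumption \ref{as:regular} holds with probability approaching one (w.p.a.1). In addition, $\|\hg-\gamma^*\|=O_p(N^{-1/2})$ and $\sqrt N(\hth-\theta^*)\to_dN(0,\Sigma_\theta)$.
\end{assumption}

Correct specification enters only through the condition
\begin{equation}\label{eq:correct}
\nu=O_p(N^{-1/2}),
\end{equation}
which \citet[Section 4.1]{fukasawa} establishes for regular, correctly specified MLE and GMM with fixed $n_Y$. We call an estimator \emph{efficient} if it differs from $\hth$ by $o_p(N^{-1/2})$, so that it has the same limit distribution as $\hth$.

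\subsection{Asymptotic convergence speed}

The following proposition is the counterpart of Propositions 6 and 7 of \citet{fukasawa}.

\begin{prop}\label{prop:asymptotic}
Under Assumption \ref{as:stat}, the basic version of the SP algorithm with a fixed radius $r\le r_0$ has the following properties.

(1). (Convergence rate) There is a ball $\mathcal B$ of fixed radius around $\gamma^*$ such that, w.p.a.1, the iterates converge to $\hg$ from every $\gamma_0\in\mathcal B$ and satisfy $e_{k+1}\le Ce_k^m$ for all $k$. Under (\ref{eq:correct}), $e_{k+1}=O_p(N^{-1/2}e_k^m+e_k^{m+1})$ uniformly in $k$.

(2). (Efficiency) The estimator $\theta_1$ is efficient if $\|\gamma_0-\gamma^*\|=o_p(N^{-1/(2m)})$. Under (\ref{eq:correct}), it suffices that $\|\gamma_0-\gamma^*\|=o_p(N^{-1/(2m+2)})$.

(3). Suppose (\ref{eq:correct}) holds and $\|\gamma_0-\gamma^*\|=O_p(N^{-b})$ with $0<b\le1/2$. Then $e_k=O_p(N^{-a_k})$, where $a_0=b$ and $a_{k+1}=ma_k+\min\{a_k,1/2\}$. For $b=1/2$, this gives $a_k=(1+m+\dots+m^k)/2$.
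\end{prop}

For $m=2$ and $b=1/2$, the exponents $a_1,a_2,a_3$ are $3/2$, $7/2$ and $15/2$. The corresponding exponents in the ZJP theory are $1$, $3/2$ and $2$.

\subsection{Cost of an efficient estimator}

Let $n_N\equiv\ell(N^{-1/2})=\log N/(2\log(1/\beta))$. This is the number of fixed-point iterations that solve the model once, at a known $\theta$, to the accuracy of the sampling error.

\begin{prop}\label{prop:statcost}
Suppose Assumption \ref{as:stat} holds and the constraint is $\beta$-contractive w.p.a.1. Let $\gamma_0$ be any point in a sufficiently small ball of fixed radius around $\gamma^*$.

(1). Under (\ref{eq:correct}), the SP algorithm yields an efficient estimator with $n_N+O(\log\log N)$ calls.

(2). Without (\ref{eq:correct}), it does so with $(p+1)n_N+O(\log\log N)$ calls.

(3). Both counts are optimal in the following sense. For a suitable constant $C$, let $\tth$ be any Jacobian-free estimator that makes at most $n_N-C\log\log N$ calls. Then $\sqrt N(\tth-\theta^*)$ is unbounded in probability along some nonrandom sequence of GMM models that satisfy the above assumptions and (\ref{eq:correct}), are correctly specified, and have $n_Y=O(\log^5N)$. If misspecified models violating (\ref{eq:correct}) are allowed, the same holds for $(p+1)n_N-C\log\log N$ calls.
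\end{prop}

The initial value need not be consistent. Appendix \ref{sec:global} removes the need for an initial value altogether when $\Phi$ is a global contraction. If contractivity is replaced by Assumption \ref{as:solver}, parts (1) and (2) remain true with remainder $o(\log N)$, by Proposition \ref{prop:cost}(a).

\section{Conclusions}\label{sec:conclusions}

A sequential algorithm can converge with any prescribed order in a given sample, without correct specification and without forming a Jacobian. With suitable tolerances it also attains the smallest possible number of calls to the constraint, up to lower-order terms. To first order, efficient estimation costs one solution of the model under correct specification and $p+1$ solutions under misspecification.

Some questions remain. The lower bound is a worst-case statement for large $n_Y$, and it does not cover algorithms that use vector--Jacobian products. The exact size of the $\log\log(1/\epsilon)$ remainder is not determined. The optimal tolerances use bounds on $L$, $\kappa$, $\beta$ and $\nu$, and an adaptive choice would be useful in practice. Rounding and differencing errors have not been analyzed, and no numerical experiments are reported.

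\appendix

\section{Further discussions}\label{sec:further}

\subsection{The linear term of the SLC algorithm}\label{sec:example}

Let $p=n_Y=1$, $Q=\theta^2/2+\nu Y$ and $G=Y-\theta^2/2$, with $\nu>0$. Then $Q_{NFXP}(\theta)=(1+\nu)\theta^2/2$, so Assumption \ref{as:regular} holds at $\hg=0$. The SLC mapping is $\theta_k^2/2+\theta_k(\theta-\theta_k)$, which gives $\theta_{k+1}=-\nu\theta_k$. Convergence is exactly linear if $\nu<1$, and the iteration diverges from every $\theta_0\ne0$ if $\nu>1$. Hence (\ref{eq:order}) cannot be obtained without changing the mapping.

\subsection{Arbitrary initial values}\label{sec:global}

Suppose $\theta$ ranges over a compact set $\Theta$, and every $\Phi(\cdot;\theta)$ is a contraction of modulus $\beta$ on a closed set of bounded diameter. Suppose $Q$ is Lipschitz in $Y$ with an $O_p(1)$ constant. Suppose also that $Q_{NFXP}$ converges uniformly in probability to a continuous function whose unique minimizer is $\theta^*$.

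Take a $1/M$-net of $\Theta$, apply $\Phi$ a total of $M$ times at each of its points, and let $\gamma_0$ be the resulting pair with the smallest value of $Q$. If $M\to\infty$, the computed values are uniformly within $o_p(1)$ of the limit function, so $\theta_0\to_p\theta^*$. Since $\|Y_0-\cY(\theta_0)\|=O(\beta^M)$, we get $\|\gamma_0-\hg\|=o_p(1)$. The search uses $O(M^{p+1})$ calls. Taking $M^{p+1}\le\log\log N$ leaves the counts in Proposition \ref{prop:statcost} unchanged. This is an asymptotic statement, since the size of a useful net is exponential in $p$.

\section{Proof}\label{sec:proof}

\subsection{Local convergence speed (Proof of Proposition \ref{prop:rate})}

For a polynomial (\ref{eq:poly}) and $0\le i\le m$, let
\[
\Delta_i=\max_{|\alpha|\le i}\|c_\alpha-\partial^\alpha\cY(\vartheta)\|,\qquad\varrho_i=\max_{|\alpha|\le i}\|R_\alpha\| .
\]

\begin{lem}\label{lem:residual}
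Suppose $\|\vartheta-\hth\|$ and $\|c_0-\hY\|$ are at most a sufficiently small constant.

(a). While the coefficients of order at most $i$ are bounded by a constant, the residuals of order at most $i$ are $C$-Lipschitz functions of them. In particular, $\varrho_i\le C\Delta_i$.

(b). If $\varrho_i\le1$, then $\Delta_i\le C\varrho_i$.
\end{lem}

\begin{proof}
(a). By the chain rule, $R_\alpha$ is a finite sum of derivatives of $G$ of order at most $m$. They are evaluated at $(\vartheta,c_0)$ and applied to coordinate vectors and to coefficients of order at most $|\alpha|$. Each term is Lipschitz by Assumption \ref{as:regular}(a). All residuals vanish when $c_\alpha=\partial^\alpha\cY(\vartheta)$ for every $\alpha$, because $G(\cY(\theta);\theta)\equiv0$.

(b). We have $R_0=\overline J(c_0-\cY(\vartheta))$, where $\overline J$ is the average of $\nabla_YG$ over a segment. This average is within $1/(2L)$ of $\nabla_YG(\hg)$, so $\Delta_0\le2L\varrho_0$. Assume the claim for $i-1$ and let $|\alpha|=i$. Let $J^\circ$ and $h_\alpha^\circ$ be the terms in (\ref{eq:triangular}) for the exact coefficients. Subtracting $0=J^\circ\partial^\alpha\cY(\vartheta)+h_\alpha^\circ$ from (\ref{eq:triangular}) gives
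\[
J\bigl(c_\alpha-\partial^\alpha\cY(\vartheta)\bigr)=R_\alpha-(J-J^\circ)\partial^\alpha\cY(\vartheta)-(h_\alpha-h_\alpha^\circ).
\]
The right side has norm at most $\varrho_i+C\Delta_{i-1}\le C\varrho_i$, and $\|J^{-1}\|\le L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
(a). Put $t_{m+1,k}=1$. The tolerances increase with $i$, so Lemma \ref{lem:residual}(b) gives $\Delta_i\le Ct_{i,k}$. By Taylor's theorem, for $\|\theta-\theta_k\|\le r$ and $0\le j\le m$,
\begin{equation}\label{eq:taylor}
\|\nabla^j(\Upsilon_k-\cY)(\theta)\|\le C\sum_{i=j}^{m+1}t_{i,k}\|\theta-\theta_k\|^{i-j}.
\end{equation}
Let $f(\theta)=Q(\theta,\Upsilon_k(\theta))$, and let $Z$ be the Jacobian of $\theta\mapsto(\theta,\Upsilon_k(\theta))$. Then
\[
\nabla^2f=Z'(\nabla^2Q)Z+(\nabla_YQ)\nabla^2\Upsilon_k .
\]
The same formula with $\cY$ in place of $\Upsilon_k$ gives $\nabla^2Q_{NFXP}$. On the ball of Step 2, $\Upsilon_k$ and $\nabla\Upsilon_k$ are within $Cr$ of $\hY$ and $\nabla\cY(\hth)$. If $m\ge2$, then $\nabla^2\Upsilon_k$ is also within $Cr$ of $\nabla^2\cY(\hth)$. If $m=1$, then $\nabla^2\Upsilon_k=0$ and $\|\nabla_YQ(\hg)\nabla^2\cY(\hth)\|\le C\nu\le Cr$. In both cases $\|\nabla^2f-\nabla^2Q_{NFXP}(\hth)\|\le Cr$. For small $r_0$ it follows that $\nabla^2f\succeq(2L)^{-1}I$ on the ball, so the minimizer is unique.

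The ball contains $\hth$, so $\nabla f(\theta_{k+1})(\theta_{k+1}-\hth)\le0$. Strong convexity then gives $x_{k+1}\le2L\|\nabla f(\hth)\|$. Let $\omega=\sum_{i=1}^{m+1}t_{i,k}x_k^{i-1}$. By (\ref{eq:taylor}),
\[
\|\Upsilon_k(\hth)-\hY\|\le C(t_{0,k}+x_k\omega),\qquad\|\nabla\Upsilon_k(\hth)-\nabla\cY(\hth)\|\le C\omega .
\]
Subtracting $0=\nabla_\theta Q(\hg)+\nabla_YQ(\hg)\nabla\cY(\hth)$ from $\nabla f(\hth)$, we obtain
\[
\|\nabla f(\hth)\|\le C\|\Upsilon_k(\hth)-\hY\|+\nu\|\nabla\Upsilon_k(\hth)-\nabla\cY(\hth)\|\le C\bigl[t_{0,k}+(\nu+x_k)\omega\bigr].
\]
Finally, $\|Y_{k+1}-\hY\|\le Cx_{k+1}+\|\Upsilon_k(\hth)-\hY\|$. This proves (\ref{eq:master}).

(b). Step 1 starts from $c_0=Y_k$, where $\|R_0\|\le Le_k$. A Newton step moves $c_0$ by at most $L\|R_0\|$ and leaves a residual of norm at most $C\|R_0\|^2$. After $\lceil\log_2(m+1)\rceil$ steps, $\|R_0\|\le Ce_k^{m+1}$ and $\|c_0-\hY\|\le Ce_k$. All other residuals are then set to zero. Apply (a) with every tolerance equal to $Ce_k^{m+1}$, and use $x_k\le e_k$. This gives the first inequality in (\ref{eq:order}). The second holds for $e_k\le cr$, because $\nu\le L$ and $m\ge2$. The statement follows by induction.
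\end{proof}

\subsection{Computational costs (Proof of Proposition \ref{prop:cost})}

\begin{proof}[Proof of part (a)]
Put $t_{m+1,k}=1$. Since $\xi_k\le\mu_k\le1$, the schedule (\ref{eq:schedule}) satisfies
\begin{equation}\label{eq:chain}
\xi_k\,t_{i+1,k}\le t_{i,k}\le t_{i+1,k}\qquad(0\le i\le m).
\end{equation}
If $e_k\le\xi_k$, then $\nu+x_k\le(L+1)\mu_k$. By (\ref{eq:chain}), the right side of (\ref{eq:master}) is then at most $Kt_{0,k}=\xi_{k+1}$, for a constant $K\ge3$ that we now fix. We take $\xi_0\le K^{-2}$ and small relative to $r_0$. The implementation below keeps $c_0$ within $C\xi_k$ of $\hY$. Hence Proposition \ref{prop:rate}(a) applies at each iteration, and $e_k\le\xi_k$ follows by induction.

\emph{Number of iterations.} We have $\xi_{k+1}\le K\xi_k\max\{\eta,\xi_k^{m-1}\}\le\xi_k/3$. Hence all tolerances are nonincreasing in $k$. While $\xi_k^{m-1}>\eta$, we have $K\xi_{k+1}\le(K\xi_k)^m$, and so $\xi_k\le\exp(-m^k)$. This phase lasts at most $\lceil\log_m\log(1/\eta)\rceil$ iterations. Afterwards $\xi_{k+1}\le K\eta\xi_k\le\sqrt\eta\,\xi_k$. This gives the stated bound on the first index $k^*$ with $\xi_{k^*}\le\epsilon$.

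\emph{Calls for $c_0$.} Suppose $\|R_0\|\le u$. A Newton step computed with $n$ solver products moves $c_0$ by at most $Cu$ and leaves a residual of norm at most $\kappa\beta^nu+Cu^2$. For small $u>t_{0,k}$, the bound can thus be lowered to $u'=\max\{t_{0,k},u^{3/2}\}$ with $\ell(u'/u)+C$ calls. Iteration $k$ starts from $u=L\xi_k$, and $t_{0,k}\ge\xi_k^{m+1}$. Therefore at most $C$ such steps are needed. They move $c_0$ by at most $C\xi_k$ and use at most $\ell(t_{0,k}/\xi_k)+C$ calls. Put $t_{i,-1}=1$ for all $i$. Since $\xi_k\le Kt_{0,k-1}$, the count is at most $\ell(t_{0,k}/t_{0,k-1})+C$.

\emph{Calls for $c_\alpha$ with $|\alpha|=i\ge1$.} Let $k\ge1$. We have $\|\theta_k-\theta_{k-1}\|\le2\xi_{k-1}$. By (\ref{eq:taylor}) and (\ref{eq:chain}), the inherited coefficient satisfies
\[
\|\partial^\alpha\Upsilon_{k-1}(\theta_k)-\partial^\alpha\cY(\theta_k)\|\le Ct_{i,k-1}.
\]
This also holds for $k=0$, when the inherited coefficient is zero. The coefficients of lower order have already been updated. By Lemma \ref{lem:residual}(b), their errors are at most $Ct_{i-1,k}\le Ct_{i,k-1}$. Lemma \ref{lem:residual}(a) now gives $\|R_\alpha\|\le Ct_{i,k-1}$. Apply the solver to $Jx=R_\alpha$ and replace $c_\alpha$ by $c_\alpha-x$. This meets the tolerance with at most $\ell(t_{i,k}/t_{i,k-1})+C$ calls.

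\emph{Total.} The sums over $k<k^*$ telescope, so a coefficient of order $i$ costs at most $\ell(t_{i,k^*-1})+Ck^*$ calls in all. Since $\xi_{k^*-1}>\epsilon$,
\[
t_{0,k^*-1}\ge\eta\epsilon,\qquad t_{1,k^*-1}\ge\eta\min\{1,\epsilon/\onu\},\qquad t_{i,k^*-1}\ge\eta\quad(i\ge2).
\]
There are one coefficient of order zero, $p$ of order one, and at most $C$ others. Adding their costs proves (a).
\end{proof}

\begin{proof}[Proof of part (b)]
Take $m=2$. Let $n=\lceil\ell(\epsilon)\rceil$ and $k_1=\lfloor\ell(\onu)\rfloor$, with $k_1=\infty$ if $\onu=0$. Let $\delta=c_1/n$, where $c_1$ is a small constant chosen last.

First use (a) with $\eta=\xi_0$ to reach accuracy $\delta^3$, and then carry out Step 1 with all tolerances equal to $\delta^3$. This takes at most $C\log(1/\delta)$ calls. Relabel this iteration as $k=0$. In iterations $k\ge1$, let Step 1 consist of the following updates:
\[
c_0\leftarrow c_0-R_0;\qquad\text{then, if }k>k_1,\quad c_\alpha\leftarrow c_\alpha-R_\alpha\ \text{ for }|\alpha|=1 .
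\]
The coefficients of order two stay fixed. Each update takes one call. By contractivity, it multiplies the norm of its own residual by at most $\beta$. Reaching $\gamma_n$ takes at most $n+p\max\{0,n-k_1\}\le\Lambda(\epsilon,\onu)+C$ further calls. It remains to show that $e_n\le\epsilon$.

Let $u_k=\delta^3\beta^k$ and $v_k=\delta^2\beta^{\max\{0,k-k_1\}}$. Since $\onu\le\beta^{k_1}$,
\begin{equation}\label{eq:uv}
u_k\le\delta v_k,\qquad v_k\le\delta^2,\qquad\onu v_k\le\delta^2\beta^k .
\end{equation}
We claim that, for suitable constants $K_1,K_2\ge1$ and $A_k=(1+K_2\delta)^k$, the following inequalities hold after Step 1 of every iteration $k\le n$:
\begin{equation}\label{eq:induction}
e_k\le K_1\delta^2\beta^k,\qquad\|R_0\|\le A_ku_k,\qquad\|R_\alpha\|\le A_kv_k\quad(|\alpha|=1).
\end{equation}
We choose $K_1$, then $K_2$, and then $c_1$ so small that $A_n\le2$ and $K_1\delta^2\le1$. The claim then gives $e_n\le\beta^n\le\epsilon$. Below, $C'$ denotes constants that may depend on $K_1$ but not on $K_2$ or $c_1$.

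The claim holds for $k=0$. Assume it for some $k<n$. The coefficients of order two are within $C\delta^3+C\|\theta_k-\theta_0\|\le C'\delta^2$ of the corresponding derivatives of $\cY$ at $\theta_k$. By Lemma \ref{lem:residual}, their residuals are at most $C'\delta^2$. Apply (\ref{eq:master}) with the tolerances $(2u_k,2v_k,C'\delta^2)$. By (\ref{eq:uv}),
\[
e_{k+1}\le C(u_k+\onu v_k)+C'\delta^2x_k\le(C+C'\delta^2)\,\delta^2\beta^k .
\]
With $K_1\ge2C/\beta$ and $c_1$ small, this is the first inequality in (\ref{eq:induction}) for $k+1$.

Next, $\|\theta_{k+1}-\theta_k\|\le C'\delta^2\beta^k$. The first two derivatives of $\theta\mapsto G(\Upsilon_k(\theta);\theta)$ are at most $C'\delta^2$ at $\theta_k$. Its third derivative is bounded, so the same holds on the segment from $\theta_k$ to $\theta_{k+1}$. Moving the center therefore changes each residual of order zero or one by at most $C'\delta^4\beta^k=C'\delta u_k$.

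The update of $c_0$ then has size at most $C'u_k$. By Lemma \ref{lem:residual}(a) and (\ref{eq:uv}), it changes each residual of order one by at most $C'\delta v_k$. Before their own updates, the residuals of orders zero and one are thus at most $(A_k+C'\delta)u_k$ and $(A_k+C'\delta)v_k$. The updates multiply these bounds by $u_{k+1}/u_k$ and $v_{k+1}/v_k$, respectively. Taking $K_2\ge C'$ completes the induction.
\end{proof}

\subsection{Lower bound (Proof of Proposition \ref{prop:lower})}\label{sec:lowerproof}

In this subsection, norms are Euclidean, constants depend only on $p$ and $\beta$, and $n$ is large. For a matrix $A$, write $\vol(A)=\det(A'A)^{1/2}$. We use the fact that $\|Aa\|\le\|\widetilde Aa\|$ for all $a$ implies $\vol(A)\le\vol(\widetilde A)$.

\subsubsection*{A random problem}

Let $d=n^5$, $\beta_n=\beta(1-1/n)$ and $\sigma=n^{-4}$. Fix orthonormal vectors $b_0,\dots,b_p\in\R^d$. Let $U$ be a uniformly distributed orthogonal $d\times d$ matrix. Let $\Gamma\in\R^{p\times d}$ and $g\in\R^d$ have independent $N(0,\sigma^2)$ entries. These objects and the random seed of the algorithm are mutually independent. For $Y=(X,y,z)\in\R^d\times\R^p\times\R$, define $G=Y-\Phi$ and
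\[
\Phi(Y;\theta)=\Bigl(\beta_nUX+\frac{b_0}{n}+\sum_{j=1}^p\theta_jb_j,\ \ \theta+\Gamma X,\ \ g'X\Bigr),\qquad Q=\tfrac12\|y\|^2+\onu z .
\]
Let $\mathcal E$ be the event that $\|\Gamma\|$ and $\|g\|$ are at most $\beta/(2n)$. The sum of their squared entries has mean $(p+1)n^{-3}$, so $\Pr(\mathcal E)\ge1-C/n$. On $\mathcal E$, $\|\nabla_Y\Phi\|\le\beta_n+\beta/n=\beta$.

Let $s_j=(I-\beta_nU)^{-1}b_j$ and $S=(s_1,\dots,s_p)$, so that $\|s_0\|$ and $\|S\|$ are at most $1/(1-\beta)$. The equilibrium is
\[
X(\theta)=s_0/n+S\theta,\qquad y(\theta)=\theta+\Gamma X(\theta),\qquad z(\theta)=g'X(\theta).
\]
Put $M=I+\Gamma S$. On $\mathcal E$ we have $\|M-I\|\le C/n$, and so $\nabla^2Q_{NFXP}=M'M\succeq I/4$. The first-order condition is
\begin{equation}\label{eq:foc}
y(\hth)=-\onu\,(M')^{-1}S'g .
\end{equation}
It gives $\|y(\hth)\|\le C\onu/n$, and hence $\nu\le2\onu$ and $\|\hg\|\le C/n$. Thus (i) and (ii) hold on $\mathcal E$.

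Since $G$ is affine, the answer to any call can be computed from $(Uv,\Gamma v,g'v)$ for a single vector $v\in\R^d$. We reveal this triple to the algorithm. By orthogonalizing, and adding queries if necessary, we may assume that it queries exactly $n$ orthonormal vectors $v_1,\dots,v_n$, each chosen from the seed and the earlier answers. Let $\Pi$ be the projection onto the orthogonal complement of their span.

\subsubsection*{A volume inequality}

The vector $\Pi s_j$ is the part of the $j$-th solution that the queries have not reached. The next lemma shows that the $p+1$ solutions together can gain only one factor $\beta$ per call.

\begin{lem}\label{lem:volume}
With probability at least $1-C/n$, $\ \vol(\Pi s_0,\dots,\Pi s_p)\ge c\beta^n$.
\end{lem}

\begin{proof}
Let $u_i=Uv_i$, and let $\mathcal K_i$ be the span of $b_0,\dots,b_p$, $v_1,\dots,v_i$ and $u_1,\dots,u_{i-1}$. Let $\delta_i$ be the length of the projection of $u_i$ onto $\mathcal K_i$. Condition on the seed, $\Gamma$, $g$ and $u_1,\dots,u_{i-1}$. Then $v_i$ and $\mathcal K_i$ are fixed, and by invariance $u_i$ is uniform on the unit sphere of $\{u_1,\dots,u_{i-1}\}^\perp$. Hence $E\delta_i^2\le(p+1+i)/(d-i+1)$. By Markov's inequality, with probability at least $1-C/n$,
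\begin{equation}\label{eq:fresh}
\sum_{i=1}^n\delta_i^2\le n^{-2}.
\end{equation}
The rest of the proof is deterministic and uses only (\ref{eq:fresh}).

Let $f_i$ be the normalized component of $u_i$ orthogonal to $\mathcal K_i$. Then $\|u_i-f_i\|\le2\delta_i$. The columns of $B=(b_0,\dots,b_p)$ and $F=(f_1,\dots,f_n)$ together form an orthonormal basis of a space $\mathcal H$. Let $P$ be the projection onto $\mathcal H$, and let $D$ be the matrix with columns $P(v_i-\beta_nu_i)$.

By construction, $v_i\perp f_j$ for $j\ge i$, $u_i\perp f_j$ for $j>i$, and $f_i'u_i=(1-\delta_i^2)^{1/2}$. So the matrix $(B,D)$ is triangular in the basis $(B,F)$, and
\begin{equation}\label{eq:numerator}
\vol(B,D)=\beta_n^n\prod_{i=1}^n(1-\delta_i^2)^{1/2}\ge c\beta^n .
\end{equation}

We next show that $\vol(D)\le C$. Define $T:\mathcal H\to\mathcal H$ by $Tb_j=0$ and $Tf_i=Pv_i$. Then $\|T\|\le1$, because the $v_i$ are orthonormal, and $T$ is strictly triangular. For $h\in\mathcal H$,
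\[
\|(T-\beta_nI)h\|^2-\|(I-\beta_nT)h\|^2=(1-\beta_n^2)\bigl(\|Th\|^2-\|h\|^2\bigr)\le0 .
\]
By (\ref{eq:fresh}), $\|D-(T-\beta_nI)F\|\le2/n$. Also $\|(I-\beta_nT)Fa\|\ge(1-\beta)\|a\|$ for $a\in\R^n$. Therefore
\[
\|Da\|\le\Bigl(1+\frac{2}{n(1-\beta)}\Bigr)\|(I-\beta_nT)Fa\| .
\]
It follows that $\vol(D)$ is at most $\exp(2/(1-\beta))$ times the product of the $n$ largest singular values of $I-\beta_nT$. This operator has determinant one, and its other $p+1$ singular values are at least $1-\beta$. So the product is at most $(1-\beta)^{-(p+1)}$, and $\vol(D)\le C$.

Let $B^\perp$ be the projection of $B$ onto the orthogonal complement of the range of $D$. By (\ref{eq:numerator}), $\vol(B^\perp)=\vol(B,D)/\vol(D)\ge c\beta^n$. The operator $P(I-\beta_nU)$ has norm at most $2$. It maps $s_j$ to $b_j$, and $v_i$ to the $i$-th column of $D$. Hence, for every $a\in\R^{p+1}$,
\[
\|B^\perp a\|=\dist(Ba,\operatorname{range}D)\le2\,\Bigl\|\Pi\sum_{j=0}^pa_js_j\Bigr\| .
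\]
Thus $\vol(\Pi s_0,\dots,\Pi s_p)\ge2^{-(p+1)}\vol(B^\perp)\ge c\beta^n$.
\end{proof}

\subsubsection*{From the volume to the error}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $\rho_0=\|\Pi X(\tth)\|$, $\rho_1=\|\Pi S\|$ and $\rho=\max\{\rho_0,\onu\rho_1\}$. Adding multiples of some columns to another column does not change the volume. So, on the event of Lemma \ref{lem:volume},
\[
\rho_0\rho_1^p\ge\vol\bigl(\Pi X(\tth),\Pi S\bigr)=n^{-1}\vol(\Pi s_0,\Pi S)\ge c\beta^n/n .
\]
Since $\rho_1\le C$ and $\rho^{p+1}\ge\onu^{\,p}\rho_0\rho_1^p$, this implies
\begin{equation}\label{eq:rho}
\rho\ge\frac cn\max\Bigl\{\beta^n,\ (\onu^{\,p}\beta^n)^{1/(p+1)}\Bigr\}.
\end{equation}

Now condition on $U$, the seed and all the answers. This fixes $\tth$, $\Pi$, $S$, $\rho_0$, $\rho_1$, $\Gamma(I-\Pi)$ and $(I-\Pi)g$. It also fixes $M_0=I+\Gamma(I-\Pi)S$. Each query reveals the Gaussian matrix only along a direction determined by the past. By induction on the queries, the rows of $\Gamma\Pi$ and the vector $\Pi g$ are therefore conditionally independent with distribution $N(0,\sigma^2\Pi)$.

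We need only consider the case $\|M_0-I\|\le1/2$, which holds on $\mathcal E$. On $\mathcal E$, (\ref{eq:foc}) gives
\[
M(\tth-\hth)=y(\tth)+\onu(M')^{-1}S'g=W_0+W_1+W_2,
\]
where $W_0$ is fixed by the conditioning and
\[
W_1=\Gamma\Pi X(\tth)+\onu(M_0')^{-1}S'\Pi g,\qquad W_2=\onu\bigl[(M')^{-1}-(M_0')^{-1}\bigr]S'g .
\]
The two terms of $W_1$ are independent centered Gaussian vectors. The first has covariance $\sigma^2\rho_0^2I$. The second has standard deviation at least $\frac23\sigma\onu\rho_1$ in some direction. Hence $W_1$ has standard deviation at least $\frac23\sigma\rho$ in some direction, and $\|W_0+W_1\|\ge c\sigma\rho$ with conditional probability at least $0.9$.

By Markov's inequality, $\|M-M_0\|=\|\Gamma\Pi S\|\le C\sigma\rho_1$ with conditional probability at least $0.9$. On $\mathcal E$ we have $\|S'g\|\le C/n$, so this bound gives $\|W_2\|\le C\sigma\rho/n$.

Consequently, with probability at least $0.8-C/n\ge1/2$, the event $\mathcal E$ occurs, (\ref{eq:rho}) holds, and $\|\tth-\hth\|\ge c\sigma\rho$. Since $\sigma=n^{-4}$, these imply (\ref{eq:lower}) for large $n$. By Fubini's theorem, some realization of $(U,\Gamma,g)$ in $\mathcal E$ satisfies (\ref{eq:lower}) with probability at least $1/2$ over the seed.
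\end{proof}

\subsection{Asymptotic properties (Proofs of Propositions \ref{prop:asymptotic} and \ref{prop:statcost})}

\begin{proof}[Proof of Proposition \ref{prop:asymptotic}]
Let $\mathcal B$ have half the radius $cr$ of Proposition \ref{prop:rate}(b). W.p.a.1, every $\gamma_0\in\mathcal B$ satisfies $e_0\le cr$, and then (\ref{eq:order}) holds for all $k$. Using $\nu\le L$ or (\ref{eq:correct}) gives (1). For (2), note that $e_0\le\|\gamma_0-\gamma^*\|+O_p(N^{-1/2})$. In either case, (1) then gives $e_1=o_p(N^{-1/2})$. For (3), we have $e_0=O_p(N^{-b})$. If $e_k=O_p(N^{-a_k})$, then (1) gives $e_{k+1}=O_p\bigl((N^{-1/2}+N^{-a_k})N^{-ma_k}\bigr)=O_p(N^{-a_{k+1}})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:statcost}]
For (1) and (2), apply Proposition \ref{prop:cost}(b) with $\epsilon=N^{-1/2}/\log N$. Under (\ref{eq:correct}), the choice $\onu=N^{-1/2}\log N$ is admissible w.p.a.1, and $\Lambda(\epsilon,\onu)=n_N+O(\log\log N)$. The choice $\onu=1$ is always admissible, and $\Lambda(\epsilon,1)=(p+1)n_N+O(\log\log N)$.

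For (3), let $n$ be the integer part of the allowed number of calls, and use the constraints of Appendix \ref{sec:lowerproof} with $\|\theta\|\le1$ and $\gamma_0=0$. Let the observations $w_i$ be independent $N(0,I_p)$ vectors with sample mean $\overline w$. Use the weighting matrix $I/2$ and one of the moment functions
\[
y-w_i\qquad\text{or}\qquad\bigl(y-w_i,\ \sqrt{1+2z}\,\bigr).
\]
The first model is correctly specified and has $\nu=0$ w.p.a.1. The second is misspecified. It is well defined because $z(\theta)=O(1/n)$.

Up to a constant, the population objectives are the function $Q$ of Appendix \ref{sec:lowerproof} with $\onu=0$ and $\onu=1$, respectively. So $\theta^*$ is the minimizer studied there. By (\ref{eq:foc}) and its sample analogue, $\hth-\theta^*=M^{-1}\overline w$ w.p.a.1, and $M\to I$. Hence Assumption \ref{as:stat} holds with $\Sigma_\theta=I$.

The distribution of the data does not depend on $(U,\Gamma,g)$, so the data can be treated as part of the random seed. For each large $N$, Proposition \ref{prop:lower} therefore provides a nonrandom model in which, with probability at least $1/2$, $\|\tth-\theta^*\|$ is at least $n^{-6}\beta^n$ in the first case and at least $n^{-6}\beta^{n/(p+1)}$ in the second. If the constant $C$ in the statement is large enough, $\sqrt N$ times the relevant bound tends to infinity.
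\end{proof}

\end{document}
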